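# Location of the noise-induced pattern-forming transition in the hyperbolic phase field crystal model

Claude

*Autonomous unpublished manuscript*

## Abstract

We locate the pattern-forming transition of the nonlinear phase field crystal model with flux relaxation and a fluctuating ballistic flux. For weak external noise of intensity $s$, dimension $d\ge2$ and a smooth short-wave cutoff, we prove that the homogeneous state loses stability at the temperature $\theta_1+\kappa s^2+O(s^{15/7})$, uniformly over all sufficiently large systems. Here $\theta_1$ is the threshold for the average field and $\kappa>0$ is explicit. Below the transition the system has an inhomogeneous stationary state, and its order parameter stays positive as thermal noise is switched off. The usual criterion based on the average therefore misplaces the transition at second order, where the flux relaxation time first enters.

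**Key words:** multiplicative noise, phase field crystal, nonequilibrium transition, Lyapunov exponent.
**PACS** 05.40.-a, 05.10.Gg, 64.60.Cn

## 1 Introduction

External fluctuations can create spatial order in a system that would otherwise remain uniform [1]. Irradiated solids are a natural setting for this effect, since collisions mix atoms at a rate that varies randomly in space and time. The phase field crystal method [2] and its extension to fast dynamics [3] describe such solids by one conserved density field.

Kharchenko, Kharchenko and Lysenko [4] added a fluctuating ballistic flux to this description. From linearized moment equations and simulations they concluded that the regular part of the flux lowers the critical temperature and the random part raises it. Later work used the same flux to simulate microstructure under irradiation [5]. These studies do not determine the critical point of the nonlinear equation analytically.

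The difficulty is that moments of a linear equation with multiplicative noise can be dominated by rare realizations. Becker and Kramer [6] pointed out, for Ginzburg–Landau and Swift–Hohenberg equations with a fluctuating control parameter, that different moments have different thresholds. They proposed a perturbative way to extract the nonlinear threshold from the first two moments; see also [7].

Rigorous theory ties the nonlinear threshold to the sign of the almost sure Lyapunov exponent [8–10]. This exponent is hard to bound from below when there is no maximum principle. Existing results treat weak noise near an isolated bifurcation [11], scalar reaction–diffusion equations [12], finiteness of the exponent [13], and finite-dimensional slow–fast systems [14]. They concern a fixed domain or a fixed number of modes. In a large pattern-forming system a whole sphere of modes is critical, and the spectral gap closes as the system grows. Recent rigorous work on the stochastic phase field crystal equation concerns well-posedness and regularity under conservative thermal noise [15].

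In this paper we determine the nonlinear threshold through second order in the noise intensity, with an error independent of the system size. To our knowledge this has not been done for this model or for the Swift–Hohenberg equation in $d\ge2$. The main step shows that, to this accuracy, single realizations grow as fast as the root mean square.

Several ingredients are known. The mean-square criterion is of Willems–Blankenship type [16], and the singular integral over the critical sphere is Brazovskii's [17]. Small overlap of a shell with its translates is a standard tool at weak disorder [18]. Correcting a logarithmic Lyapunov function by a function of the direction goes back to Khasminskii [8] and is used in [9,10,12]. The explicit corrector constructed below, and its size-independent bound, are the new part.

Section 2 presents the model and the theorem. Section 3 treats the linear stage, passing from the average to the structure function and then to single realizations. Section 4 deals with the nonlinear transition, and Section 5 concludes.

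## 2 Model

Let $x(\mathbf r,t)$ be the density deviation, with zero mean, in a periodic cube of side $L$. Let $p=-\nabla\cdot\mathbf J_D$, where $\mathbf J_D$ is the diffusion flux. We write $\tau>0$ for the flux relaxation time, $D\in(0,1)$ for the ballistic diffusion coefficient and $\theta\ge0$ for the reduced temperature.

The model of [4] needs a short-wave cutoff, as Section 3.1 explains. Fix a smooth radial Fourier multiplier $\psi$ with $\psi=1$ for $k\le2$, $0<\psi\le1$ for $k<k_*$, and $\psi=0$ for $k\ge k_*$. Let $\Pi$ project onto the modes
$$\mathcal K=\{\mathbf k\in(2\pi/L)\mathbb Z^d:0<k<k_*\}.$$
The state $u=(x,p)$ has modes in $\mathcal K$ and obeys
$$
\begin{aligned}
\partial_tx&=p+D\Delta x+\nabla\cdot\psi(\zeta\,\nabla\psi x),\\
\tau\partial_tp&=-p+\Delta\big[(\theta-1)x+(1+\Delta)^2x+\Pi x^3\big]-\nabla\cdot\Pi\xi .
\end{aligned}\tag{1}
$$

The thermal noise $\xi$ is white in space and time, with covariance $2T$ per component. We treat $T\in[0,1]$ as a free parameter. The external noise $\zeta$ is independent of $\xi$ and is taken in the Stratonovich sense. Its covariance is $2s\,C(\mathbf r-\mathbf r')\delta(t-t')$, periodized, where $\hat C(\mathbf q)=e^{-r_c^2q^2/2}$. In the notation of [4], $s=D_e\sigma^2$. The order parameter is $\eta(t)=L^{-d}\langle\int x^2d\mathbf r\rangle$.

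Define
$$
m(k)=\frac{\psi(k)^2}{(2\pi)^dk^2}\int\psi(k')^2\hat C(\mathbf k-\mathbf k')(\mathbf k\cdot\mathbf k')^2d\mathbf k',
\qquad
\theta_1=1-D+\max_k\big[s\,m(k)-(1-k^2)^2\big].
$$
With $\mathbf e$ any unit vector, put
$$
\theta_c=\theta_1+\kappa s^2,\qquad
\sqrt\kappa=\frac{\pi}{2(2\pi)^d(1+\tau D)}\int_{S^{d-1}}\hat C(\mathbf e-\mathbf n)(\mathbf e\cdot\mathbf n)^2d\mathbf n .\tag{2}
$$

Throughout, $c,C$ and the constants in $O(\cdot)$ depend only on $d,\tau,D,r_c,\psi$. Constants with the subscript $L$ may also depend on $L,s,\theta$.

**Theorem.** *Let $d\ge2$. There are $s_0,K>0$, depending only on $d,\tau,D,r_c,\psi$, such that the following holds for $0<s\le s_0$ and all $L\ge L_0(s)$.*

*(a) Let $\theta\ge\theta_c+Ks^{15/7}$ and $T=0$. Then the second moments of the linearized system decay exponentially. For the nonlinear system (1), the probability that $u(t)\to0$ exponentially tends to one as $u(0)\to0$.*

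*(b) Let $0\le\theta\le\theta_c-Ks^{15/7}$. At $T=0$, every nonzero solution of the linearized system satisfies*
$$\liminf_{t\to\infty}t^{-1}\log|u(t)|\ge c(\theta_c-\theta)\quad\text{almost surely}.$$
*For the nonlinear system there are $a,M,\eta_0>0$, independent of $T\in[0,1]$ and of $u(0)\neq0$, such that*
$$
\limsup_{t\to\infty}\langle|u(t)|^{-2a}\rangle\le M,\qquad
\liminf_{t\to\infty}\frac1t\int_0^t\eta(t')\,dt'\ge\eta_0 .
$$
*Moreover, (1) has a stationary distribution with no mass at $u=0$ and with $\eta>0$.*

## 3 Analysis of the linear stage

In this section we drop the cubic term and set $T=0$. Fourier coefficients are normalized so that $\int x^2=\sum|x_{\mathbf k}|^2$.

### 3.1 Dynamics of the average

Write the external noise term as $\sum_jB_jx\circ dW_j$, with real operators $B_j$ and independent Wiener processes $W_j$. Its covariance gives, for any field $f$ and any coefficients $v_{\mathbf k}$,
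$$
\sum_j\Big|\sum_{\mathbf k}\bar v_{\mathbf k}(B_jf)_{\mathbf k}\Big|^2
=\frac{2s}{L^d}\sum_{\mathbf q}\hat C(\mathbf q)\Big|\sum_{\mathbf k}\bar v_{\mathbf k}\,\psi(\mathbf k)\psi(\mathbf k-\mathbf q)\,\mathbf k\cdot(\mathbf k-\mathbf q)f_{\mathbf k-\mathbf q}\Big|^2 .\tag{3}
$$
Introduce the kernel
$$N(\mathbf k,\mathbf k')=L^{-d}\psi(k)^2\psi(k')^2\hat C(\mathbf k-\mathbf k')(\mathbf k\cdot\mathbf k')^2 .$$
Then $\sum_j|(B_jf)_{\mathbf k}|^2=2s\sum_{\mathbf k'}N(\mathbf k,\mathbf k')|f_{\mathbf k'}|^2$.

The Itô correction $\frac12\sum_jB_j^2$ is the multiplier $sk^2m_L(\mathbf k)$, where $m_L=k^{-2}\sum_{\mathbf k'}N$. This is a Riemann sum for $m$. We take $L$ so large that $|m_L-m|\le s^2$ on $\mathcal K$, and $s$ so small that $sm_L\le D$.

To test for growth at rate $\lambda$, replace $u$ by $e^{-\lambda t}u$. Put
$$
\Theta_\lambda(k)=1-(1-k^2)^2-(1+\tau\lambda)\big(D-sm(k)\big)-\frac{\lambda(1+\tau\lambda)}{k^2},
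$$
and let $\Theta^L_\lambda$ be the same expression with $m_L$ in place of $m$. Define
$$
\gamma=\lambda+\frac1\tau,\quad y_{\mathbf k}=p_{\mathbf k}+\gamma x_{\mathbf k},\quad
\alpha_{\mathbf k}=k^2(D-sm_L)+\frac1\tau+2\lambda,\quad
\beta_{\mathbf k}=\frac{k^2}{\tau}(\theta-\Theta^L_\lambda).
$$
The linear Itô equations become
$$
\begin{aligned}
dx_{\mathbf k}&=(y_{\mathbf k}-\alpha_{\mathbf k}x_{\mathbf k})\,dt+\textstyle\sum_j(B_jx)_{\mathbf k}dW_j,\\
dy_{\mathbf k}&=-\beta_{\mathbf k}x_{\mathbf k}\,dt+\gamma\textstyle\sum_j(B_jx)_{\mathbf k}dW_j .
\end{aligned}\tag{4}
$$
We denote their generator by $\mathcal A$.

At $\lambda=0$ the average decays exactly when all $\beta_{\mathbf k}$ are positive. As $L\to\infty$, the threshold for this tends to $\theta_1$.

Without a cutoff one finds
$$m(k)=C(0)(k^2+r_c^{-2}),\qquad C(0)=(2\pi r_c^2)^{-d/2}.\tag{5}$$
The dispersion relation in [4] has $d\,r_c^{-2}$ in place of $r_c^{-2}$. The difference arises because $\partial_i\partial_jC(0)=\delta_{ij}\nabla^2C(0)/d$.

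By (5), the sum of the two growth rates of mode $\mathbf k$ would increase like $sC(0)k^4$ in the absence of a cutoff. Even the equation for the average would then be ill posed. This is the loss of damping at large $k$ noticed in [4], and it is the reason for introducing $\psi$.

### 3.2 Dynamics of the structure function

Let $0\le\lambda\le\lambda_*$, where $\lambda_*(1+\tau\lambda_*)=8$. The function $m$ is smooth and even in $k$, hence smooth in $k^2$. For small $s$, the second derivative of $\Theta_\lambda$ with respect to $k^2$ is therefore at most $-1$.

Thus $\Theta_\lambda$ has a unique maximum $k_\lambda$, which depends smoothly on $(\lambda,s)$. At $s=0$ it solves $2k^4(k^2-1)=\lambda(1+\tau\lambda)$. Hence $k_\lambda^2$ lies within $O(s)$ of $[1,2]$, where $\psi=1$. Put $c_\lambda=-\frac12\Theta_\lambda''(k_\lambda)$.

Define the radial weights
$$
g_t(k)=\psi(k)^2\int_{S^{d-1}}\hat C(\mathbf k-t\mathbf n)(\mathbf k\cdot t\mathbf n)^2d\mathbf n,\qquad g=g_{k_\lambda}.
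$$
They satisfy $ck^2\psi^2\le g\le Ck^2\psi^2$ and $|g_t-g|\le C|t-k_\lambda|\,g$. Let $\alpha_*$ be the value of $\alpha$ at $k_\lambda$, computed with $m$, and set
$$
\sqrt{\kappa_\lambda}=\frac{\pi\gamma^2\tau\,k_\lambda^{d-3}g(k_\lambda)}{(2\pi)^d\alpha_*\sqrt{c_\lambda}} .\tag{6}
$$
This is smooth in $(\lambda,s)$ and bounded away from zero. At $\lambda=s=0$ we have $k_\lambda=1$, $c_\lambda=4$ and $\gamma^2\tau/\alpha_*=(1+\tau D)^{-1}$. Hence $\kappa_0=\kappa+O(s)$.

Consider temperatures
$$\theta=\Theta_\lambda(k_\lambda)+\mu s^2,\qquad \kappa_\lambda\le\mu\le2\kappa_\lambda .$$
For these, $1/\tau\le\alpha_{\mathbf k}\le C$ and
$$\beta_{\mathbf k}\ge ck^2\big[s^2+(k-k_\lambda)^2\big].\tag{7}$$

We combine the second moments into the positive definite form
$$
Q=\sum_{\mathbf k}g(k)H_{\mathbf k},\qquad H_{\mathbf k}=\frac{|y_{\mathbf k}|^2}{2\alpha_{\mathbf k}\beta_{\mathbf k}}+\frac{|x_{\mathbf k}|^2}{2\alpha_{\mathbf k}} .
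$$
Along the drift of (4), $\dot H_{\mathbf k}=-|x_{\mathbf k}|^2$. Itô's formula therefore gives the exact identity
$$
\mathcal AQ=\sum_{\mathbf k}\big(\Gamma(\mathbf k)-g(k)\big)|x_{\mathbf k}|^2,\tag{8}
$$
where
$$
\Gamma(\mathbf k)=2s\sum_{\mathbf k'}N(\mathbf k,\mathbf k')g(k')h_{\mathbf k'},\qquad h=\frac{\gamma^2}{2\alpha\beta}+\frac1{2\alpha}.
$$

Next we separate the slow part of $Q$. Choose a width $\delta\in[s,s^{6/7}]$ and put
$$\epsilon=s/\delta,\qquad \Omega=\{\mathbf k\in\mathcal K:|k-k_\lambda|\le\delta\}.$$
Note that $\delta\le s^{1/7}\le\epsilon\le1$, and that $\beta\le C\delta^2$ on $\Omega$. All constants below are independent of $\delta$.

On $\Omega$ we have the algebraic identity
$$
H=|Y|^2+\frac{\alpha|z|^2}{2(\alpha^2+\beta)},\qquad
Y=\frac{\alpha y+\beta x}{\sqrt{2\alpha\beta(\alpha^2+\beta)}},\qquad z=x-\frac y\alpha .\tag{9}
$$
Outside $\Omega$ we set $z_{\mathbf k}=x_{\mathbf k}$. Let $P=\sum_\Omega g|Y|^2$, so that $0\le P\le Q$.

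The noise enters $Y$ with coefficient $n=(\alpha\gamma+\beta)/\sqrt{2\alpha\beta(\alpha^2+\beta)}$, and (9) shows that $0\le h-n^2\le C$. The Itô terms of $P$ and $Q-P$ are $\sum\Gamma_1|x|^2$ and $\sum\Gamma_2|x|^2$ respectively, where
$$\Gamma_1(\mathbf k)=2s\sum_{\mathbf k'\in\Omega}N(\mathbf k,\mathbf k')g(k')n_{\mathbf k'}^2,\qquad \Gamma_2=\Gamma-\Gamma_1 .$$

**Lemma 1.** *For $L\ge L_0(s)$,*
$$\Gamma_1=\big(\sqrt{\kappa_\lambda/\mu}+O(\epsilon)\big)g,\qquad 0\le\Gamma_2\le C\epsilon g .$$

*Proof.* On $\Omega$, with $t=k'$,
$$
n^2=\frac{\gamma^2\tau\,(1+O(\delta))}{2\alpha_*k_\lambda^2\,[\mu s^2+c_\lambda(t-k_\lambda)^2]}+O(1).
$$
Replacing $m_L$ by $m$ has cost a relative error $O(s)$, which is included here.

At fixed $s$, the leading summands divided by $g(k)$ are bounded and equicontinuous on the shell, uniformly in $\mathbf k,\lambda,\mu,\delta$. For $L\ge L_0(s)$ we may therefore replace the sum by an integral, with error at most $s\,g(k)$. The angular integration gives $g_t(k)=(1+O(\delta))g(k)$. The radial integral is
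$$
\int_{-\delta}^{\delta}\frac{dv}{\mu s^2+c_\lambda v^2}=\frac{\pi}{s\sqrt{\mu c_\lambda}}+O(1/\delta).
$$
Together with (6), this proves the first claim.

For the second, use $N\le CL^{-d}g(k)$, the bound $h-n^2\le C$ on $\Omega$, and $gh\le C(k'-k_\lambda)^{-2}$ outside $\Omega$, which follows from (7). These give $\Gamma_2\le Cs(\delta+1/\delta)g$. ∎

Thus $\mu=\kappa_\lambda$ is approximately the condition for mean-square growth at rate $\lambda$. We now show that single realizations attain this rate.

### 3.3 Dynamics of a single realization

Fix $\mu=\kappa_\lambda$ and write
$$G(f)=\sum g|f_{\mathbf k}|^2,\qquad Z=G(z),\qquad E=G(x)+Z .$$
On $\Omega$, the drift of $z$ is $-\alpha z+\beta x/\alpha$. By (9), the drift of $|Y|^2$ is then $|z|^2-|x|^2+O(\beta)(|x|^2+|z|^2)$. Lemma 1 gives
$$\mathcal AQ=O(\epsilon)E,\qquad \mathcal AP=Z+O(\epsilon)E.\tag{10}$$

For a real field $f$, define the real vector $\nu[f]$ by
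$$\nu_j[f]=2\sum_\Omega g\,n\,\bar Y\,(B_jf).$$
The martingale part of $P$ is $\sum_j\nu_j[x]\,dW_j$. The Cauchy–Schwarz inequality gives
$$|\nu[f]|^2\le4P\sum\Gamma_1|f|^2\le4(1+C\epsilon)P\,G(f).\tag{11}$$
For fields on the shell there is a much better bound. This is the step that requires $d\ge2$.

**Lemma 2.** *If $f$ is supported in $\Omega$ and $L\ge L_0(s)$, then $|\nu[f]|^2\le C\epsilon P\,G(f)$.*

*Proof.* On $\Omega$, $g$ is comparable to $1$ and $n\le C\beta^{-1/2}$. Hence (3) gives
$$
|\nu[f]|^2\le\frac{Cs}{L^d}\sum_{\mathbf q}\Big(\sum_{\mathbf k\in\Omega}\beta_{\mathbf k}^{-1/2}|Y_{\mathbf k}||f_{\mathbf k-\mathbf q}|\Big)^2 .
$$

Put $q_s=s^{4/7}$. There are at most $C(q_sL)^d$ vectors with $q\le q_s$. By (7), each squared sum is at most $Cs^{-2}PG(f)$. These vectors contribute at most $Cq_s^ds^{-1}PG(f)\le Cs^{1/7}PG(f)$.

For $q>q_s$, bound the squared sum by
$$\Big(\sum_{\mathbf k\in\Omega\cap(\Omega+\mathbf q)}\beta_{\mathbf k}^{-1}\Big)\sum_{\mathbf k\in\Omega}|Y_{\mathbf k}|^2|f_{\mathbf k-\mathbf q}|^2 .$$
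The second factor, summed over $\mathbf q$, is at most $CPG(f)$.

To estimate the first factor, fix the length $k$. The condition $\big||\mathbf k-\mathbf q|-k_\lambda\big|\le\delta$ confines the cosine of the angle between $\mathbf k$ and $\mathbf q$ to an interval of length $C\delta/q$. For $d\ge2$, these directions have measure at most $C\sqrt{\delta/q}\le Cs^{1/7}$. By (7),
$$
\frac{s}{L^d}\sum_{\Omega\cap(\Omega+\mathbf q)}\beta^{-1}\le Cs^{1/7}\int_{\mathbb R}\frac{s\,dv}{s^2+v^2}\le Cs^{1/7}.
$$
The passage to the integral is uniform in $\mathbf q$, because the region is bounded by pieces of four spheres. Finally, $s^{1/7}\le\epsilon$. ∎

Write $\nu[x]=\nu[z]+\nu[x-z]$. Apply (11) to $z$, and Lemma 2 to $x-z$, which is supported in $\Omega$. The martingale vector of $Q-P$ has squared length at most $4Q\sum\Gamma_2|x|^2$, again by Cauchy–Schwarz. The martingale vectors of $P$ and $Q$ can therefore be written as $\nu+e$ and $\nu+e'$, where $\nu=\nu[z]$ and
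$$|\nu|^2\le4PZ+C\epsilon QE,\qquad |e|^2+|e'|^2\le C\epsilon QE.\tag{12}$$

**Proposition 3.** *There is a function $V$ on $\{u\ne0\}$ such that $V-\log Q$ is smooth and homogeneous of degree zero, and*
$$\mathcal AV\ge-Cs^{15/7}.$$

*Proof.* **Step 1: a bounded corrector.** Let $R=P/Q\in[0,1]$ and $F=\frac12e^{2R}$. Itô's formula gives
$$
e^{-2R}\mathcal AF=\frac{\mathcal AP-R\,\mathcal AQ}{Q}
+\frac{R|\nu+e'|^2-(\nu+e)\cdot(\nu+e')+|\nu+e-R(\nu+e')|^2}{Q^2}.
$$
The terms quadratic in $\nu$ add up to $-R(1-R)|\nu|^2/Q^2$. Since $4R^2(1-R)\le16/27$, (12) bounds this from below by $-(\frac{16}{27}Z+C\epsilon E)/Q$.

By (12) and Young's inequality, the terms containing $e$ or $e'$ are at most $(\frac2{27}Z+C\epsilon E)/Q$ in absolute value. With (10) we obtain
$$\mathcal AF\ge\frac{Z/3-C\epsilon E}{Q}.\tag{13}$$

**Step 2: a narrow shell.** On $\Omega$ we have $x-z=y/\alpha$, and (9) gives $|y|^2\le C(\beta|Y|^2+\beta^2|z|^2)$. Hence
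$$E\le C_1(Z+\delta^2Q).$$
Take $\delta=K_0s$, with $K_0$ a constant so large that the term $C\epsilon=C/K_0$ in (13) is at most $1/(6C_1)$. Call the resulting corrector $F_0$. Then
$$\mathcal AF_0\ge c\,\frac{G(x)}Q-Cs^2.\tag{14}$$

**Step 3: a wide shell.** Now take $\delta=s^{6/7}$, so that $\epsilon=s^{1/7}$. The form $Q$ does not depend on $\delta$. By (10) and (12),
$$\mathcal A\log Q=\frac{\mathcal AQ}{Q}-\frac{|\nu+e'|^2}{2Q^2}\ge-\frac{4Z+C\epsilon E}{Q}.$$
Adding fifteen times (13) gives, for small $s$,
$$\mathcal A(\log Q+15F)\ge\frac{Z-C\epsilon E}{Q}\ge-Cs^{1/7}\frac{G(x)}{Q}.$$
By (14), the function
$$V=\log Q+15F+C_2s^{1/7}F_0\tag{15}$$
has the required property when $C_2$ is large enough. ∎

## 4 Noise-induced pattern-forming transition

Let $\mathcal G$ be the generator of the nonlinear system (1). At $T=0$, its linearization is $\mathcal A+\lambda\,u\cdot\nabla_u$.

### 4.1 Bound on the amplitude

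In a system with flux relaxation the cubic term acts as a restoring force, so saturation of the amplitude needs a proof. Consider the energy
$$
U=\int\Big[\tfrac12x\big(\theta-1+(1+\Delta)^2\big)x+\tfrac14x^4\Big]d\mathbf r+\frac\tau2\|(-\Delta)^{-1/2}p\|_2^2 .
$$
We add a constant to $U$ so that $U\ge1+c_L|u|^2$.

**Lemma 4.** *For $s\le s_0$, with $s_0$ independent of $L\ge1$, and for $T\in[0,1]$, we have $\mathcal GU\le-c_LU+C_L$.*

*Proof.* The terms coupling $p$ to the chemical potential cancel, leaving
$$
\mathcal GU\le-\|(-\Delta)^{-1/2}p\|_2^2-3D\|x\nabla x\|_2^2+I+C_L(1+\|x\|_2^2),
$$
where
$$I=\frac12\sum_j\int\big[3x^2(B_jx)^2+x^3B_j^2x\big]d\mathbf r .$$

The covariance operator of $\zeta$ is at most $2s$, and $\psi$ has a Schwartz kernel. Cauchy–Schwarz therefore gives
$$\sum_j(B_jx)^2\le Cs\,\varphi*|\nabla x|^2,$$
with a rapidly decreasing function $\varphi\ge0$ independent of $L$.

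Also, $\sum_jB_j^2x=-2s\nabla\cdot(\mathsf M\nabla x)$, where $\mathsf M$ is the multiplier
$$\psi(k)^2L^{-d}\sum_{\mathbf k'}\psi(k')^2\hat C(\mathbf k-\mathbf k')\,\mathbf k'\otimes\mathbf k'.$$
This multiplier is smooth and compactly supported, uniformly in $L$. After enlarging $\varphi$, its kernel is also bounded by $\varphi$. Integrating by parts, we obtain
$$I\le Cs\Big[\|x\nabla x\|_2^2+\int x^2\,(\varphi*|\nabla x|^2)\,d\mathbf r\Big].$$

For any shift $\mathbf h$, Hölder's inequality gives
$$\int x(\mathbf r+\mathbf h)^2|\nabla x(\mathbf r)|^2d\mathbf r\le2\|x\nabla x\|_2^2+2|\mathbf h|^2\|\nabla x\|_4^4 .$$
Integration by parts and Bernstein's inequality for band-limited fields give
$$\|\nabla x\|_4^4\le C\|x\nabla x\|_2\|\nabla x\|_4\|\nabla^2x\|_4\le C\|x\nabla x\|_2\|\nabla x\|_4^2 .$$
Thus $\|\nabla x\|_4^4\le C\|x\nabla x\|_2^2$. It follows that $I\le Cs\|x\nabla x\|_2^2\le D\|x\nabla x\|_2^2$ for small $s$.

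Finally, $\|x\nabla x\|_2$ vanishes only for constant $x$. On our finite-dimensional space of zero-mean fields, this implies $\|x\nabla x\|_2^2\ge c_L\|x\|_2^4$. The claim follows. ∎

In particular, solutions of (1) exist for all times.

### 4.2 The homogeneous phase

*Proof of part (a).* Take $\lambda=0$, $\delta=s^{6/7}$ and $\mu=\kappa_0(1+K's^{1/7})$. If $K'$ is a large constant and $s$ is small, Lemma 1 gives $\Gamma<g$ for every mode. Since $\Gamma$ decreases with $\theta$, the inequality persists at all higher temperatures. Because $\kappa_0=\kappa+O(s)$, these include all $\theta\ge\theta_c+Ks^{15/7}$ when $K$ is large.

There are finitely many modes. Keeping $g$ fixed, we can therefore move to a slightly negative $\lambda$ while retaining $\alpha,\beta>0$ and $\Gamma<g$. By (8), the linearized system then satisfies $\langle Q(t)\rangle\le e^{2\lambda t}Q(0)$.

For the nonlinear system, $\mathcal GQ\le2\lambda Q+C_LQ^2\le\lambda Q$ on some set $\{Q\le\varrho\}$. The process $e^{|\lambda|t}Q$, stopped on leaving this set, is a nonnegative supermartingale. The exit probability is at most $Q(0)/\varrho$. On the event of no exit, the supermartingale is almost surely bounded, so $Q$ decays exponentially. ∎

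### 4.3 The patterned phase

*Proof of part (b).* **Linear growth.** The function $\theta(\lambda)=\Theta_\lambda(k_\lambda)+\kappa_\lambda s^2$ is Lipschitz on $[0,\lambda_*]$, uniformly in $s$. It satisfies $\theta(0)=\theta_c+O(s^3)$ and $\theta(\lambda_*)<0$. Every temperature in (b) is therefore equal to $\theta(\lambda)$ for some $\lambda\ge c(\theta_c-\theta)$.

For large $K$, Proposition 3 yields
$$(\mathcal A+\lambda\,u\cdot\nabla_u)V\ge2\lambda-Cs^{15/7}\ge\lambda .\tag{16}$$
By homogeneity, the martingale part of $V$ has quadratic variation at most $C_Lt$, so it is $o(t)$ almost surely. Since $V-2\log|u|$ is bounded, the linearized solution grows at a rate of at least $\lambda/2$.

**Thermal noise.** Thermal noise adds a term $T\mathcal T$ to the generator, where $\mathcal T$ is a constant-coefficient second-order operator in $p$. It forces mode $\mathbf k$ with variance $2Tk^2/\tau^2$ per unit time.

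The quantities $\mathcal TQ$ and $\mathcal TP$ are constants. The shell sums in Lemma 1, with $\delta=s^{6/7}$, give
$$\mathcal TQ\ge cL^d/s,\qquad 0\le\mathcal T(Q-P)\le CL^d/\delta\le Cs^{1/7}\,\mathcal TQ .$$
By (7), the thermal martingale parts of $Q$ and of both versions of $P$ have quadratic variation rate at most $CTs^{-2}Q$.

Now apply the chain rule to (15). For the wide shell use $\mathcal TP-R\,\mathcal TQ\ge-\mathcal T(Q-P)$. The narrow shell already carries the factor $s^{1/7}$. For $W=e^{-aV}$ with $0<a\le1$, we obtain
$$
\mathcal TW\le-\frac{aW}{Q}\Big[(1-Cs^{1/7})\,\mathcal TQ-Cs^{-2}\Big]\le0
$$
once $L\ge L_0(s)$.

**Repulsion from the homogeneous state.** The cubic term changes the drift of $V$ by at most $C_L|u|^2$. From (16),
$$\mathcal GW\le aW\big(-\lambda+C_L|u|^2+aC_L\big).$$
Choose $a$ and a ball around $u=0$ so small that the bracket is at most $-\lambda/2$ in that ball. Let $\chi\ge0$ be a smooth cutoff, supported in the ball and equal to one near zero. By Lemma 4, the function $\mathcal W=U+\chi W$ satisfies
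$$\mathcal G\mathcal W\le-c_L\mathcal W+C_L\qquad(u\ne0),$$
uniformly in $T\in[0,1]$.

The function $\mathcal W$ diverges at infinity, and it is comparable to $|u|^{-2a}$ near zero. Hence solutions never reach zero, and $\limsup_t\langle\mathcal W\rangle\le C_L$. This proves the negative-moment bound. The time-averaged laws are tight on $\{u\ne0\}$, so the Krylov–Bogoliubov theorem provides a stationary distribution there.

**The order parameter.** Suppose no $\eta_0$ exists. Then there are noise levels $T_n\to T$, initial states, and times $t_n\to\infty$ whose time-averaged laws have bounded mean of $\mathcal W$, while the mean of $\|x\|_2^2$ tends to zero.

A subsequence converges to a probability measure $\omega$ on $\{u\neq0\}$ that is carried by $\{x=0\}$. It satisfies $\int\mathcal G\phi\,d\omega=0$ for every smooth $\phi$ with compact support in $\{u\ne0\}$.

Take $\phi=\chi_1(u)\int xp\,d\mathbf r$, where $\chi_1\ge0$ is any such test function. On $\{x=0\}$ we have $\mathcal G\phi=\chi_1\|p\|_2^2$. Thus $\omega$ is also carried by $\{p=0\}$, which is impossible on $\{u\neq0\}$. The same test function shows that the stationary distribution has $\eta>0$. ∎

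### 4.4 Influence of the external flux

Expanding $\theta_1$ gives
$$\theta_c=1-D+s\,m(1)+s^2\Big[\frac{m'(1)^2}{16}+\kappa\Big]+O(s^3).$$
The coefficient $\kappa$ does not depend on the cutoff. For a wide cutoff, $m$ differs from (5) near $k=1$ only by a Gaussian tail. Omitting that tail, the transition in two dimensions lies at
$$
1-D+\frac{1+r_c^{-2}}{2\pi r_c^2}\,s
+\left[\frac1{16\pi^2r_c^4}+\frac{e^{-2r_c^2}\big(I_0(r_c^2)+I_2(r_c^2)\big)^2}{64(1+\tau D)^2}\right]s^2+O(s^{15/7}),
$$
where $I_0$ and $I_2$ are modified Bessel functions. The theorem has three consequences.

1. **The transition is induced by noise.** For $1-D<\theta\le\theta_c-Ks^{15/7}$, the homogeneous state is stable without external noise and repelling with it. This proves, for the nonlinear system (1), the competition between the two parts of the flux reported in [4].

2. **The average gives the wrong threshold.** For $\theta_1+\kappa s^2/2\le\theta\le\theta_c-Ks^{15/7}$, every mode of the linearized average decays. Nevertheless almost every realization grows, and the nonlinear system remains inhomogeneous.

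3. **Flux relaxation reduces the shift.** The threshold $\theta_1$ does not depend on $\tau$. The true threshold does, through the factor $(1+\tau D)^{-2}$ in $\kappa$.

## 5 Conclusions

We have located the noise-induced transition of the hyperbolic phase field crystal model to accuracy $O(s^{15/7})$, uniformly over large systems in $d\ge2$. The transition lies above the first-moment threshold by $\kappa s^2$. To the stated accuracy it coincides with the mean-square threshold, because fields supported near the critical sphere contribute little to the fluctuations of the growth rate (Lemma 2). Below the transition there is an inhomogeneous stationary state, and the order parameter remains positive as thermal noise vanishes.

The theorem assumes weak external noise and an isotropic cutoff, so it does not cover the square-lattice scheme simulated in [4]. Stability above the transition is local. The bound $\eta_0$ may depend on $L$, and no claim is made about long-range order in an infinite system. The exponent $15/7$ is not claimed to be optimal.
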